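\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\Kato}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\1}{\mathbf 1}
\newcommand{\bT}{\mathbf T}
\newcommand{\Res}{R_0^+}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mn}[1]{\|#1\|_{\mathcal W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Dispersive Estimates without Compactness]
{Dispersive Estimates for Measure-Valued Potentials in $\R^3$ without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $L^1\to L^\infty$ dispersive estimate for $-\Delta+V$ in $\R^3$ when $V$ is a signed measure of finite global Kato norm whose dimension exceeds $1$ in a scale-invariant sense. The potential may be large, need not decay, and need not satisfy the local Kato condition. The spectral hypothesis is uniform invertibility of $I+R_0V$ along the continuous spectrum. For coercive operators and dimension above $3/2$ we show that this hypothesis is also necessary.
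\end{abstract}

\maketitle

\section{Introduction}

In three dimensions $e^{it\Delta}$ maps $L^1$ into $L^\infty$ with norm $(4\pi|t|)^{-3/2}$. One expects the same decay for $H=-\Delta+V$ on its continuous spectrum when $V$ has short range, as measured by the global Kato norm
\[
\|V\|_\Kato=\sup_{y\in\R^3}\int_{\R^3}\frac{|V|(dx)}{|x-y|}.
\]
For small potentials this norm is all that matters~\cite{RS}. The theorems for large potentials ask for more: up to an error of small norm, $V$ should occupy a bounded region and a bounded range of length scales. The purpose of this paper is to remove that requirement, for potentials that may be singular measures.

We start from a theorem of Goldberg~\cite{Go12}. Call a compactly supported measure \emph{$\alpha$-dimensional} if $|V|(B(x,r))\les r^\alpha$. Goldberg proved the dispersive estimate for such measures with $\alpha>\frac32$, and for their limits in the Kato norm, provided $H$ has no resonance at zero and no eigenvalue in $[0,\infty)$. We replace the hypotheses on support and dimension by a single one. For $1\le d\le2$ let
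\[
[V]_d^2=\sup_{x_0,\,r}\ r^{d-2}\iint_{B(x_0,r)^2}\frac{|V|(dx)\,|V|(dy)}{|x-y|^d}.
\]
Like the Kato norm, this is invariant under translations and under $V\mapsto s^2V(s\,\cdot)$. At one end $[V]_2$ is the Rollnik norm. At the other end $[V]_1\le\|V\|_\Kato$, so finiteness of $[V]_d$ for some $d>1$ is an arbitrarily small power improvement of a bound that always holds. Let $\Kato_d$ be the closure, in the Kato norm, of the set of real measures with $\|V\|_\Kato+[V]_d<\infty$.

In order to define $H$, we assume throughout that
\begin{equation}\label{eq:form}
\|\nabla u\|_2^2+\int|u|^2\,dV\ge a\|\nabla u\|_2^2-b\|u\|_2^2,\qquad u\in H^1(\R^3),
\end{equation}
for some $a>0$ and $b\ge0$. Write $\Res(\lambda^2)$ for convolution with $e^{i\lambda|x|}/(4\pi|x|)$, and $P_+=\1_{(0,\infty)}(H)$. Since $\Res(\lambda^2)V$ need not be compact, the Fredholm alternative is unavailable, and the absence of eigenvalues and resonances is expressed as
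\begin{equation}\label{eq:S}
B:=\sup_{\lambda\in\R}\big\|(I+\Res(\lambda^2)V)^{-1}\big\|_{L^2(|V|)\to L^2(|V|)}<\infty.
\end{equation}

\begin{theorem}\label{thm:main}
Let $V\in\Kato_d$ for some $d>1$, and suppose~\eqref{eq:S} holds. Then the spectrum of $H$ in $(0,\infty)$ is absolutely continuous and
\begin{equation}\label{eq:disp}
\|e^{-itH}P_+f\|_\infty\les|t|^{-3/2}\|f\|_1 .
\end{equation}
If $[V]_d<\infty$, the constant depends only on $d$ and on upper bounds for $\|V\|_\Kato$, $[V]_d$ and $B$.
\end{theorem}

In the range of dimensions considered in~\cite{Go12} there is a converse.

\begin{theorem}\label{thm:converse}
Let $\|V\|_\Kato+[V]_d<\infty$ for some $d>\frac32$, and suppose~\eqref{eq:form} holds with $b=0$, as it does whenever $V\ge0$. Then~\eqref{eq:disp} holds if and only if~\eqref{eq:S} holds.
\end{theorem}

For the potentials of~\cite{Go12}, condition~\eqref{eq:S} follows from the spectral assumptions made there. Theorem~\ref{thm:main} therefore contains that result, with a lower threshold.

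\begin{corollary}\label{cor:compact}
Fix $\alpha>1$ and let $V$ be a Kato-norm limit of compactly supported $\alpha$-dimensional measures. If $H$ has no resonance at zero and no eigenvalue in $[0,\infty)$, then $P_+=P_{ac}$ and~\eqref{eq:disp} holds.
\end{corollary}

\begin{remark}
The class $\Kato_d$ contains sums of infinitely many spherical barriers of arbitrary strength, with radii accumulating at both $0$ and $\infty$. We verify~\eqref{eq:S} for such examples in Section~\ref{sec:spectral}. Functions of finite Kato norm are covered if they satisfy a Fefferman--Phong condition $\int_{B(x,r)}|V|^p\les r^{3-2p}$ with $1<p\le\frac32$, and in particular if they lie in $L^{3/2,\infty}$. Indeed H\"older's inequality gives $\sum_Q|V|(Q)^2\les s^{2p-1}r^{3-2p}$ for the cubes of side $s$ in a ball of radius $r$, so $[V]_d<\infty$ for $d<2p-1$.
\end{remark}

\begin{remark}
We do not settle the endpoint $d=1$, that is, whether~\eqref{eq:S} implies~\eqref{eq:disp} for every measure of finite Kato norm. Nor do we know whether Theorem~\ref{thm:converse} extends to $1<d\le\frac32$.
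\end{remark}

Estimate~\eqref{eq:disp} was first proved by Journ\'e, Soffer and Sogge~\cite{JSS}. Rodnianski and Schlag~\cite{RS} treated small Kato and Rollnik norms. Goldberg~\cite{Go06} reached $L^{3/2-\eps}\cap L^{3/2+\eps}$ and raised the possibility of allowing any finite Kato norm. Beceanu and Goldberg~\cite{BG} covered the Kato-norm closure of the bounded compactly supported functions, using an operator-valued Wiener theorem. They remarked that the distal Kato condition, namely that the part of the Kato integral with $|x-y|>R$ vanishes uniformly as $R\to\infty$, can replace decay in that theorem if invertibility is assumed directly. See~\cite{BG2} for a discussion of this condition and of its local counterpart. Strichartz estimates for compactly supported measures in $\R^n$ are proved in~\cite{EGG}, again with threshold $\frac32$ when $n=3$.

As in~\cite{BG,Go12}, we invert $I+\Res(\lambda^2)V$ in an algebra of Fourier transforms. There are two new difficulties. First, both hypotheses of the Wiener theorem of~\cite{BG} can fail, because $V$ may be large at infinitely many scales. We attach a length scale to each point, carry out the inversion in $L^2(|V|)$, where different scales are almost orthogonal, and only then pass to $L^1$. Second, the high energy analysis needs spherical averages to decay faster than $\lambda^{-1}$.

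\begin{theorem}\label{thm:sphere}
For each $\alpha>1$ there is $\eps>0$ with the following property. If $\nu$ is a positive measure in the unit ball of $\R^3$ with $\nu(B(x,s))\le s^\alpha$ for all $x,s$, and $|f|\le1$, then
\[
\int_{\sph^2}|\widehat{f\nu}(\lambda\omega)|^2\,d\omega\les_\alpha\lambda^{-1-\eps},\qquad\lambda\ge1 .
\]
\end{theorem}

For $\alpha>\frac32$ this is due to Erdo\u{g}an~\cite{Er}, and it is the source of the threshold in~\cite{Go12}. The sharper bounds of~\cite{DZ} have the same threshold. Zhao and Zhao~\cite{ZZ} recently found the sharp exponent for the paraboloid when $1\le\alpha\le2$. We need the sphere, and obtain a small gain by a different argument that rests on Ren's radial projection theorem~\cite{Ren}.

Section~\ref{sec:sa} defines $H$ and the local length scale. Section~\ref{sec:disp} proves Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:sphere}, which is proved independently in Section~\ref{sec:sphere}. Section~\ref{sec:spectral} contains the proofs of Theorem~\ref{thm:converse} and Corollary~\ref{cor:compact}.

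\section{Self-Adjointness and Length Scales}\label{sec:sa}

Put $\mu=|V|$, $V=v\mu$ with $v=\pm1$, and $M=\|V\|_\Kato$. Note that $\mu(B(x,s))\le Ms$. Unmarked norms refer to $L^2(\mu)$. For $\operatorname{Im}\lambda\ge0$ let
\[
G(\lambda)f(x)=\int\frac{e^{i\lambda|x-y|}}{4\pi|x-y|}f(y)\,\mu(dy),\qquad T(\lambda)=G(\lambda)v=\Res(\lambda^2)V .
\]
By the Schur test $T(\lambda)$ has norm at most $M/4\pi$ on every $L^p(\mu)$. It is symmetric for the bilinear pairing $\int fg\,dV$.

A $TT^*$ argument at $\lambda=0$ gives a bounded trace map $J:\dot H^1\to L^2(\mu)$. Thus~\eqref{eq:form} makes the quadratic form closed on $H^1$, and $H$ is its self-adjoint operator. The same argument at large imaginary $\lambda$ shows that~\eqref{eq:form} holds if $\sup_y\int_{|x-y|<s}|x-y|^{-1}V_-(dx)<4\pi$ for some $s>0$. If $\operatorname{Im}\lambda>0$, $\lambda^2\notin\R$ and $I+T(\lambda)$ is invertible, then
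\begin{equation}\label{eq:res}
(H-\lambda^2)^{-1}f=\Res(\lambda^2)\big[f-V(I+T(\lambda))^{-1}J\Res(\lambda^2)f\big].
\end{equation}
Indeed the right side lies in $H^1$ and has trace $(I+T(\lambda))^{-1}J\Res(\lambda^2)f$, so it solves the equation weakly.

We use the transform $\hat f(x,\lambda)=\int e^{i\lambda\rho}f(x,\rho)\,d\rho$, under which $T(\lambda)$ corresponds to
\[
\bT f(x,\rho)=\int\frac{f(y,\rho-|x-y|)}{4\pi|x-y|}\,V(dy).
\]
The first lemma converts $L^2$ bounds into $L^\infty$ bounds. For Neumann series of positive kernels, exponential bounds of this kind are due to Frazier, Nazarov and Verbitsky~\cite{FNV}. Here only invertibility is assumed.

\begin{lemma}\label{lem:gronwall}
Let $S$ be $\1_ET(\lambda)\1_E$ acting on $\mathcal Y=L^2(\mu)$, for a Borel set $E$, or let $S$ be $\bT$ acting on $\mathcal Y=L^2_\mu L^\infty_\rho$. If $I+S$ has an inverse on $\mathcal Y$ of norm at most $B'$, then
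\[
\|(I+S)^{-1}g\|_\infty\le e^{B'M/4\pi}\|g\|_\infty\quad\text{for all bounded }g\in\mathcal Y.
\]
\end{lemma}

\begin{proof}
Let $f=(I+S)^{-1}g$. In the second case $|f|(y)$ means $\|f(y,\cdot)\|_\infty$. Fix $x_0$ and set
\[
w_R(y)=\frac R{R+|y-x_0|},\qquad Y(R)=\|g\|_\infty+\frac1{4\pi}\int\frac{|f|(y)\,\mu(dy)}{R+|y-x_0|}.
\]
Since $\|w_R\|^2\le MR$, the function $Y$ is finite and tends to $\|g\|_\infty$ as $R\to\infty$. The inequality $|w_R(x)-w_R(y)|\le w_R(x)|x-y|/(R+|y-x_0|)$ gives
\[
|(I+S)(w_Rf)|=|w_Rg+[S,w_R]f|\le w_RY(R).
\]
Hence $\|w_Rf\|_{\mathcal Y}\le B'\|w_R\|Y(R)$, and
\[
-4\pi Y'(R)=R^{-2}\int w_R^2|f|\,d\mu\le B'R^{-2}\|w_R\|^2\,Y(R).
\]
Now $\int_0^\infty R^{-2}\|w_R\|^2dR=\int|y-x_0|^{-1}\mu(dy)\le M$, so $Y(0+)\le e^{B'M/4\pi}\|g\|_\infty$. Finally $|f|(x_0)\le Y(0+)$ for $\mu$-almost every $x_0$.
\end{proof}

Let $V\in\Kato_d$ and $\delta>0$. There is a Borel set $E$ with
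\[
[V\1_E]_d<\infty,\qquad\|V\1_{E^c}\|_\Kato\le\delta .
\]
To see this, choose $W$ with $[W]_d<\infty$ and $\|V-W\|_\Kato\le\delta/2$, and let $E$ be the set where the density with respect to $\mu$ of the absolutely continuous part of $W$ has modulus at least $\frac12$. If $[V]_d<\infty$ we take $E=\R^3$. Put
\[
\nu=\mu\1_E,\qquad T_1=\1_ET\1_E,\qquad T_2=T-T_1 .
\]
By the Schur test, the modulus of the kernel of $T_2$ defines an operator of norm at most $(M\delta)^{1/2}$. Until the end of Section~\ref{sec:disp}, implicit constants may depend on $d$, $M$, $[\nu]_d$ and $B$.

We may assume $\nu\ne0$. Let $\gamma=d-1$ and define the \emph{length scale} $r(x)$ by
\[
r(x)^{-\gamma}=\int\frac{\nu(dy)}{|x-y|^d}\quad(x\in E),\qquad r(x)=1\quad(x\notin E).
\]
It plays the role of the Fefferman--Phong critical radius. Splitting the integral at $|x-y|=s$ gives $\int_{B(x,s)}r^{-\gamma}d\nu\les s^{1-\gamma}$. So $0<r<\infty$ almost everywhere, and
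\begin{equation}\label{eq:scales}
\nu\big(B(x,s)\cap\{r\ge t\}\big)\les s(s/t)^\gamma,\qquad
\nu\big(B(x,s)\cap\{r\le t\}\big)\les s(t/s)^\gamma .
\end{equation}
The first bound follows from the definition of $r$, and the second from Chebyshev's inequality.

Fix an even cutoff $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\psi(u)=\chi(u)-\chi(2u)$. For $s,t\in2^{\mathbb Z}$, let $G_s(\lambda)$ be the operator whose kernel is that of $\1_EG(\lambda)\1_E$ multiplied by $\psi(|x-y|/s)$. Thus $T_1=\sum_sG_sv$. Let $K_s$ have kernel $s^{-1}\1_{|x-y|\le2s}$ on $E\times E$, and let $\Pi_t$ be multiplication by $\1_{t\le r<2t}$. The Schur test and~\eqref{eq:scales} give
\begin{equation}\label{eq:orth}
\|\Pi_tK_s\Pi_{t'}\|\les m(s/t)\,m(s/t'),\qquad m(u):=\min(u,1/u)^{\gamma/2}.
\end{equation}

\begin{lemma}\label{lem:decay}
There is $\eps>0$, depending only on $d$, such that
\[
\|G_s(\lambda)\|+s^{-1}\|\partial_\lambda G_s(\lambda)\|\les\la\lambda s\ra^{-\eps},\qquad\lambda\in\R .
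\]
Moreover $T(\lambda)$, as a function on the closed upper half-plane, is norm continuous at each real $\lambda\ne0$.
\end{lemma}

\begin{proof}
By scaling we may take $s=1$ and $|\lambda|\ge1$. Both kernels have the form $\psi_1(|x-y|)e^{i\lambda|x-y|}/|x-y|$ with $\psi_1\in C_c^\infty(0,\infty)$, so it suffices to work in balls of bounded radius. Since $\psi_1$ vanishes on the negative axis, there is a Schwartz function $\beta$ with
\[
\psi_1(u)e^{i\lambda u}=\int\beta(\tau-\lambda)\sin(\tau u)\,d\tau,\qquad u>0 .
\]
Also $\sin(\tau|z|)/|z|=\frac\tau{4\pi}\int_{\sph^2}e^{i\tau\omega\cdot z}d\omega$. For a measure as in Theorem~\ref{thm:sphere} with $\alpha=d$, that theorem and Cauchy--Schwarz bound the operator from $L^\infty$ to $L^1$ by $C|\lambda|^{-2\eps_0}$, where $\eps_0=\eps_0(d)>0$. The kernel is bounded, so interpolation gives $C|\lambda|^{-\eps_0}$ on $L^2$.

By~\eqref{eq:scales} this applies to a constant multiple of $t^\gamma\nu\1_{r\ge t}$. The rows and columns with $r<t$ contribute $O(t^{\gamma/2})$ by the Schur test. The total is $O(t^{-\gamma}|\lambda|^{-\eps_0}+t^{\gamma/2})$, and we choose $t^\gamma=|\lambda|^{-\eps_0/2}$.

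It follows that $\sum_{s>S}\|G_s(\lambda)\|\les(|\lambda|S)^{-\eps}$, while $\sum_{s\le S}G_s(\lambda)$ is Lipschitz in $\lambda$. So $T_1$ is norm continuous on $\R\setminus\{0\}$. As $\delta$ is arbitrary, so is $T$. In the upper half-plane $T$ is the Poisson integral of its bounded boundary values, which gives the last claim.
\end{proof}

\section{The Dispersive Estimate}\label{sec:disp}

Let $X=L^2(\mu;L^1(\R))$. The following statement takes the place of the Wiener theorem of~\cite{BG}.

\begin{theorem}\label{thm:wiener}
Under the hypotheses of Theorem~\ref{thm:main}, $I+\bT$ is invertible on $X$. If $[V]_d<\infty$, the norm of the inverse is controlled by $d$, $M$, $[V]_d$ and $B$.
\end{theorem}

We first explain how it yields the dispersive estimate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $\bT$ is symmetric for the pairing $\iint f(x,\rho)g(x,-\rho)\,V(dx)\,d\rho$. So $I+\bT$ is also invertible on $X^*=L^2_\mu L^\infty_\rho$. Lemma~\ref{lem:gronwall} and duality then give
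\begin{equation}\label{eq:L1}
\|(I+\bT)^{-1}u\|_{L^1(\mu\times\R)}\les\|u\|_{L^1(\mu\times\R)},\qquad u\in X\cap L^1(\mu\times\R).
\end{equation}

Let $f,g\in C_c^\infty(\R^3)$. On the support of $\mu$ we have $\Res(\lambda^2)f=\hat u_f(\cdot,\lambda)$, where
\[
u_f(x,\rho)=\frac{\1_{\rho>0}}{4\pi\rho}\int_{|x-y|=\rho}f\,dS .
\]
Since $\|u_f(x,\cdot)\|_1\le(-\Delta)^{-1}|f|(x)$, we have $u_f\in X$ and $\|u_f\|_{L^1(\mu\times\R)}\le M\|f\|_1$. Put $U_f(\lambda)=(I+T(\lambda))^{-1}\hat u_f(\lambda)$ and $\sigma_f(\lambda)=f\,dx-U_f(\lambda)V$. By~\eqref{eq:L1}, $\sigma_f(\lambda)$ is the Fourier transform in $\rho$ of a measure on $\R^3\times\R$ of total variation $O(\|f\|_1)$. Also $\Res(\lambda^2)\sigma_f(\lambda)=U_f(\lambda)$ almost everywhere with respect to $\mu$.

By~\eqref{eq:S}, \eqref{eq:res} and Lemma~\ref{lem:decay}, the function $\int g\,(H-\lambda^2)^{-1}f\,dx$ extends continuously to real $\lambda\ne0$. Its boundary value is the bounded function
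\[
F(\lambda)=\int g\,\Res(\lambda^2)\sigma_f(\lambda)\,dx,
\]
which is symmetric in $f$ and $g$. This proves absolute continuity. For real $\lambda,\lambda'$,
\[
F(\lambda)-F(\lambda')=\iint\frac{e^{i\lambda|x-y|}-e^{i\lambda'|x-y|}}{4\pi|x-y|}\,\sigma_f(\lambda)(dx)\,\sigma_g(\lambda')(dy),
\]
because the two terms on the right equal $F(\lambda)$ and $F(\lambda')$, each diminished by $\int U_f(\lambda)U_g(\lambda')\,dV$. Letting $\lambda'\to\lambda$ gives
\[
F'(\lambda)=\frac i{4\pi}\iint e^{i\lambda|x-y|}\,\sigma_f(\lambda)(dx)\,\sigma_g(\lambda)(dy).
\]
So $F'$ is the Fourier transform of a measure on $\R$ of total variation $O(\|f\|_1\|g\|_1)$. For $\operatorname{Re}\tau>0$, Stone's formula and an integration by parts give
\[
\int g\,e^{-\tau H}P_+f\,dx=\frac1{\pi i}\int_\R e^{-\tau\lambda^2}\lambda F(\lambda)\,d\lambda
=\frac1{2\pi i\tau}\int_\R e^{-\tau\lambda^2}F'(\lambda)\,d\lambda .
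\]
Since $|\int e^{-\tau\lambda^2+i\lambda\rho}d\lambda|\le(\pi/|\tau|)^{1/2}$, this is $O(|\tau|^{-3/2}\|f\|_1\|g\|_1)$. Let $\tau\to it$.
\end{proof}

We turn to Theorem~\ref{thm:wiener}. Let $\mathcal W$ be the Banach algebra of bounded operators on $X$ that act on Fourier transforms by a family $S(\lambda)$, $\lambda\ne0$, of bounded operators on $L^2(\mu)$. We identify each operator with its family and use three standard bounds.
\begin{itemize}
\item If the kernel of $S(\lambda)$ at $(x,y)$ is the Fourier transform of a measure of total variation at most $k(x,y)$, then $\mn S$ is at most the norm of the kernel $k$ on $L^2(\mu)$.
\item Multiplication by $\phi(x,\lambda)$ is in $\mathcal W$ if the functions $\phi(x,\cdot)$ are transforms of measures of uniformly bounded variation.
\item An operator that is independent of $\lambda$ and has norm at most $C$ on $L^1(\mu)$ and $L^\infty(\mu)$ has norm at most $C$ in $\mathcal W$, by vector-valued interpolation.
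\end{itemize}
In particular $\mn T,\mn{T_1}\le M$ and $\mn{T_2}\le(M\delta)^{1/2}$. We must show that $A(\lambda)=(I+T(\lambda))^{-1}$ belongs to $\mathcal W$.

Fix $N=N(d)$ with $\eps(N-2)\ge1$, where $\eps$ is as in Lemma~\ref{lem:decay}. For $\lambda_0\in\R$ define
\[
A_{\lambda_0}=(I+T_1(\lambda_0))^{-1},\qquad Q(\lambda)=\sum_{n<N}(-T_1(\lambda))^n .
\]
If $(M\delta)^{1/2}\le1/(2B)$ then $\|A_{\lambda_0}\|\le2B$. By Lemma~\ref{lem:gronwall} and symmetry, $A_{\lambda_0}$ is bounded on $L^\infty(\mu)$ and on $L^1(\mu)$. Hence
\begin{equation}\label{eq:C0}
\mn{A_{\lambda_0}}+\mn Q\le C_0=C_0(d,M,B).
\end{equation}
This constant does not involve $[\nu]_d$. We may therefore fix $\delta$, and with it $E$, so that $C_0\mn{T_2}$ is below a small absolute constant.

Let $\varphi_j(\lambda)=\psi(2^{-j}\lambda)$. The next lemma says that $A_{\lambda_0}$ nearly preserves length scales, that $T_1$ is nearly constant in $\lambda$ where $r$ is small, and that $T_1^N$ is small where $|\lambda|r$ is large. Bounds with unbounded weights are understood by truncating the weights.

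\begin{lemma}\label{lem:three}
There is $\theta>0$ such that, uniformly in $\lambda_0\in\R$, $\ell>0$ and $j\in\mathbb Z$:
\begin{enumerate}
\item[(i)] $\mn{\Omega(r)A_{\lambda_0}\Omega(r)^{-1}}\les1$ if $|\log\Omega(t)-\log\Omega(t')|\le\theta|\log(t/t')|$ for all $t,t'$;
\item[(ii)] $\mn{\chi(\frac{\lambda-\lambda_0}\ell)\,(T_1(\lambda)-T_1(\lambda_0))\min(1,\ell r)^{-\theta}}\les1$;
\item[(iii)] $\mn{\varphi_j(\lambda)\,T_1(\lambda)^N\max(1,2^jr)^\theta}\les1$.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)} the weight may be placed on the left instead.
\end{lemma}

\begin{proof}
(i) We use the conjugation argument of Combes and Thomas~\cite{CT}. By~\eqref{eq:orth}, the $(t,t')$ block of $\Omega T_1(\lambda_0)\Omega^{-1}-T_1(\lambda_0)$ has norm in $\mathcal W$ at most
\[
C\big((2\max(t/t',t'/t))^\theta-1\big)\sum_sm(s/t)m(s/t').
\]
The row and column sums are $O(\theta)$. For small $\theta$ the claim follows from~\eqref{eq:C0} and a Neumann series.

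(ii) The function $\chi(\frac{\lambda-\lambda_0}\ell)(e^{i\lambda u}-e^{i\lambda_0u})$ is the transform of a function with $L^1$ norm $O(\min(1,\ell u))$. So the $(t,t')$ block of the operator in (ii) has norm at most $C\sum_sm(s/t)m(s/t')\max(1,s/t')^\theta$. The row and column sums are bounded if $\theta<\gamma/4$.

(iii) Expand $T_1^N$ as a sum of terms
\[
S=\Pi_{t_0}G_{s_1}v\Pi_{t_1}G_{s_2}v\cdots G_{s_N}v\Pi_{t_N}.
\]
Put $t=t_N$ and $\Lambda=2^j$. Let $D\ge1$ be the least number such that all the $s_i$ and $t_i$ lie in $[t/D,Dt]$. By~\eqref{eq:orth}, $\mn{\varphi_jS}\les D^{-\gamma/2}$.

There is a second bound when $\Lambda t\ge1$. The rows of $G_{s_1}$ and the columns of $G_{s_N}$ have $L^2(\mu)$ norm $O((D/t)^{1/2})$. Apply Lemma~\ref{lem:decay} to the $N-2$ middle factors. For $|\lambda|\sim\Lambda$, the kernel $k(x,y,\lambda)$ of $S$ then satisfies
\[
|k|+(Dt)^{-1}|\partial_\lambda k|\les\frac Dt\cdot\frac D{\Lambda t}.
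\]
By the inequality $\|\check u\|_1\les\|u\|_2^{1/2}\|u'\|_2^{1/2}$, the inverse transform of $\varphi_jk$ has $L^1$ norm $O((\Lambda Dt)^{1/2}D^2/(\Lambda t^2))$. The kernel vanishes for $|x-y|>2NDt$, so the Schur test gives $\mn{\varphi_jS}\les D^{7/2}(\Lambda t)^{-1/2}$.

A geometric mean of the two bounds gives, for small $\theta$ and all $t$,
\[
\mn{\varphi_jS}\les D^{-\gamma/4}\max(1,\Lambda t)^{-\theta}.
\]
If the ratios $s_i/t$ and $t_i/t$ are fixed, the terms with different $t$ have disjoint supports both in input and in output. Their weighted sum thus has norm $O(D^{-\gamma/4})$. There are $O((1+\log D)^{2N})$ choices of ratios for each dyadic $D$, so the total is bounded.

All the kernel estimates used are symmetric in $x$ and $y$, which gives the last sentence of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wiener}]
We first invert on one dyadic band of frequencies. Let $\lambda_0\ne0$, let $L$ be large, and put $\ell=|\lambda_0|/L^2$ and $\phi(\lambda)=\chi(\frac{\lambda-\lambda_0}\ell)$. Let $\Pi$ be multiplication by $\1_{|\lambda_0|r\le L}$, and set $P=A_{\lambda_0}\Pi+Q(I-\Pi)$. Then $(I+T)P=I+Z$, where
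\[
Z=(T_1-T_1(\lambda_0))A_{\lambda_0}\Pi-(-T_1)^N(I-\Pi)+T_2P .
\]
After multiplication by $\phi$, the first term has norm $O(L^{-\theta})$ by parts (i) and (ii) of Lemma~\ref{lem:three}, since $\ell r\le1/L$ on the range of $\Pi$. The second has norm $O(L^{-\theta})$ by part (iii). The third has norm at most $\frac14$ by the choice of $\delta$.

Fix $L$ so that $\mn{\phi Z}\le\frac12$ for every $\lambda_0$. Then $A=P(I+\phi Z)^{-1}$ wherever $\phi=1$. A partition of unity with $O(L^2)$ pieces now gives
\begin{equation}\label{eq:band}
\sup_j\mn{\varphi_jA}\les1 .
\end{equation}

To sum over $j$ we use a right and a left parametrix. With $\chi_r=\chi(\lambda r(x))$, redefine
\[
P=A_0\chi_r+Q(1-\chi_r),\qquad P'=\chi_rA_0+(1-\chi_r)Q .
\]
Then $(I+T)P=I+Z_1+T_2P$ and $P'(I+T)=I+Z_1'+P'T_2$, where
\begin{align*}
Z_1&=(T_1-T_1(0))A_0\chi_r-(-T_1)^N(1-\chi_r),\\
Z_1'&=\chi_rA_0(T_1-T_1(0))-(1-\chi_r)(-T_1)^N .
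\end{align*}
All of these belong to $\mathcal W$. By the choice of $\delta$, so do $Y=(I+T_2P)^{-1}$ and $Y'=(I+P'T_2)^{-1}$. From $A=PY-AZ_1Y$ and $A=Y'P'-Y'Z_1'A$ we obtain
\[
A=PY-Y'P'Z_1Y+Y'(Z_1'AZ_1)Y .
\]
It remains to show that $Z_1'AZ_1\in\mathcal W$.

Let $\Omega_j=\min(2^jr,2^{-j}r^{-1})^\theta$. On the support of $\varphi_j$, the function $\chi_r$ vanishes unless $2^jr\le4$, and $1-\chi_r$ vanishes unless $2^jr\ge\frac12$. Lemma~\ref{lem:three}, with $\lambda_0=0$ and $\ell=2^{j+1}$, therefore gives
\[
\mn{\varphi_jZ_1\Omega_j^{-1}}+\mn{\Omega_j^{-1}Z_1'\varphi_j}\les1 .
\]
Let $\tilde\varphi_j=\varphi_{j-1}+\varphi_j+\varphi_{j+1}$. By~\eqref{eq:band},
\[
Z_1'AZ_1=\sum_j(Z_1'\tilde\varphi_j)(\varphi_jA)(\tilde\varphi_jZ_1)=\sum_j\Omega_jS_j\Omega_j,\qquad\mn{S_j}\les1 .
\]
Since $\sum_j\Omega_j(x)^2\les1$, we have for any set $\mathcal J$ of indices
\[
\sum_{j\in\mathcal J}|\la\Omega_jS_j\Omega_jf,g\ra|\les\Big(\sum_{j\in\mathcal J}\|\Omega_jf\|_X^2\Big)^{1/2}\|g\|_{X^*}\les\|f\|_X\|g\|_{X^*}.
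\]
So the series converges strongly on $X$, and $A\in\mathcal W$.
\end{proof}

\section{Spherical Averages}\label{sec:sphere}

In this section constants depend only on $\alpha$. We may assume $1<\alpha<\frac32$, and we put $c=(\alpha-1)/4$. A \emph{Frostman measure} is a positive measure with $\nu(B(x,s))\le s^\alpha$ and support of diameter at most $3$. Such a measure gives mass $O(s^{\alpha-1})$ to the $s$-neighborhood of a line.

Following Guth, Iosevich, Ou and Wang~\cite{GIOW}, we discard pairs of points that lie in a heavy tube. The tool is the following theorem, which builds on~\cite{OSW}. It is \cite[Theorem~1.13]{Ren} with $\eps=1$, in the case where there are no concentrated plates.

\begin{theorem}[Ren]\label{thm:ren}
Let $k\in\{1,2\}$ and $k-1<\sigma<s\le k$. There are $N$ and $K_0$ with the following property. Let $\nu_1,\nu_2$ be measures of mass at most $1$ in the unit ball of $\R^3$, with $\nu_i(B(x,r))\les r^s$ and supports at distance $\sim1$. Let $K\ge K_0$ and $r_0\le1$, and suppose the $r_0$-neighborhood of every $k$-plane has $(\nu_1+\nu_2)$-measure less than $1/K$. Then there is a set $\mathcal B$ with $(\nu_1\times\nu_2)(\mathcal B)\les1/K$ such that
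\[
\nu_2\{y\in\mathcal T:(x,y)\notin\mathcal B\}\les(K/r_0)^N\rho^\sigma
\]
for every $x\in\operatorname{supp}\nu_1$ and every tube $\mathcal T$ of radius $\rho$ through $x$.
\end{theorem}

Given a large $K$, let $\mathcal T_\rho(x,y)$ be the set of points within $\rho$ of the line through $x$ and $y$ whose distance from $x$ is at least $1/(2K)$.

\begin{lemma}\label{lem:tubes}
There is $C_1$ such that, for every Frostman measure $\nu$ and every $\rho>0$, the following hold for all pairs with $|x-y|\ge1/K$ outside a set of $\nu\times\nu$-measure $O(K^{-2})$:
\begin{enumerate}
\item[(a)] $\nu(\mathcal T_\rho(x,y))\le K^{C_1}\rho^{1-c^2}$;
\item[(b)] $\nu(\mathcal T_\rho(x,y))\le(K/r_0)^{C_1}\rho^{1+2c}$, provided the $r_0$-neighborhood of every plane has measure at most $K^{-C_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover the support by cubes of side $1/(100K)$. There are $O(K^6)$ pairs of cubes at distance at least $1/(4K)$. Dilate each pair to unit separation and apply Theorem~\ref{thm:ren} with $K^{10}$ in place of $K$. For (b) take $k=2$ and $s=\alpha$. For (a) take $k=s=1$, and let $r_0$ be a negative power of $K$ small enough that the hypothesis on lines holds.

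We obtain a set $\mathcal B$ of measure $O(K^{-4})$ with sections $\mathcal B_x$. In any tube of radius $O(\rho)$ through $x$, the points outside $\mathcal B_x\cup B(x,1/(2K))$ have measure at most half the asserted bound, if $C_1$ is large.

Fix $x$. Take tubes of radius $O(\rho)$ through $x$ with $\rho$-separated directions, and remove $B(x,1/(2K))$ from each. They can be chosen so that, within the support of $\nu$, each $\mathcal T_\rho(x,y)$ lies in one of them. They overlap $O(K^2)$ times. Any of them that violates the bound has at least half of its measure in $\mathcal B_x$. So the exceptional $y$ have measure $O(K^2\nu(\mathcal B_x))$. Integrate in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $\lambda$ be large and write
\begin{equation}\label{eq:I}
\mathcal I(f)=\lambda\int_{\sph^2}|\widehat{f\nu}(\lambda\omega)|^2d\omega
=4\pi\iint\frac{\sin\lambda|x-y|}{|x-y|}f(x)\overline{f(y)}\,\nu(dx)\,\nu(dy).
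\end{equation}
The square root of $\mathcal I$ is a seminorm. For $0<h\le1$ let $\mathcal N(h)$ be the supremum of $\mathcal I(f)^{1/2}$ over $|f|\le1$ and over Frostman measures whose support has diameter at most $2$ and lies within $h$ of a plane.

Put $\beta=c^2/8$. We will choose $b\ll\beta$ and then $b'\ll b$, depending only on $\alpha$, and prove that for all large $K\le\lambda^{b'}$,
\begin{align}
\mathcal N(h)&\les K^{-2c}\log\lambda&&\text{if }h\le\lambda^{-1/2+\beta}\text{ (thin case)},\label{eq:thin}\\
\mathcal N(h)&\les K^{-2c}\log\lambda+K^{C_1}\mathcal N(\lambda^{-b}h)&&\text{if }h>\lambda^{-1/2+\beta}\text{ (thick case)}.\label{eq:thick}
\end{align}
This suffices. By~\eqref{eq:thin}, $\mathcal N(h)$ decays like a power of $\lambda$ for thin $h$. By~\eqref{eq:thick}, with $K$ a sufficiently small power of $\lambda$, power decay passes from $\lambda^{-b}h$ to $h$. After at most $1/b$ steps we reach $h=1$.

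Assume the support lies in $\{|x_3|\le h\}$. In the thin case put $h_*=1$ and $\rho_0=\lambda^{-8\beta}$. In the thick case put $h_*=h$ and $\rho_0=\lambda^{-c\beta/4}$. Let $\Phi(x)=(x_1,x_2,x_3/h_*)$. Since $\Phi^{-1}$ does not increase distances, $\Phi_*\nu$ is a Frostman measure.

\smallskip
\emph{Step 1: removal of heavy planes.} This step concerns only the thick case. Put $r_0=\lambda^{-2b}$. As long as the $r_0$-neighborhood of some plane has $\Phi_*\nu$-measure greater than $K^{-C_1}$, remove it from the measure. This happens $O(K^{C_1})$ times.

A removed set has the form $|p\cdot(x_1,x_2)+qx_3/h-e|\le r_0$ with $|p|^2+q^2=1$. It lies within $\min(r_0,hr_0/|q|)$ of a plane. This is at most $hr_0^{1/2}=\lambda^{-b}h$ unless both $h$ and $|q|$ are less than $r_0^{1/2}$. In that event its intersection with the support would lie within $O(r_0^{1/2})$ of a line, and would have measure less than $K^{-C_1}$. So the removed sets contribute the last term of~\eqref{eq:thick}. From now on $\nu$ denotes what remains, and Lemma~\ref{lem:tubes}(b) applies to $\Phi_*\nu$.

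\smallskip
\emph{Step 2: choice of a scale.} The points with $\nu(B(x,\rho_0))<\rho_0^4$ have measure $O(\rho_0)$. By~\eqref{eq:I}, the restriction of $f$ to them has $\mathcal I=O(\rho_0)$, which is acceptable. For any other $x$, let $\rho(x)\in\{2^{-n}\rho_0:n\ge0\}$ maximize $\nu(B(x,\rho))/\rho^{1+2c}$. The maximum lies between $\rho_0^3$ and $\rho(x)^{2c}$, so $\rho(x)\ge\rho_0^{2/c}$.

There are $O(\log\lambda)$ possible values. It therefore suffices to show $\mathcal I(f)\les K^{-4c}$ when $f$ is supported where $\rho(x)$ has a fixed value $\rho$. At those points,
\begin{equation}\label{eq:goodscale}
\nu(B(x,s))\les(s/\rho)^{1+2c}\nu(B(x,\rho)),\qquad s\le\rho .
\end{equation}
Put $\vartheta=\lambda^{-1/2+\beta/2}$. We have $\rho\ge\lambda^{-2c}$ in the thin case and $\rho\ge\lambda^{-\beta/2}$ in the thick case. In both cases $\vartheta\le h_*\rho$, and $\rho\ll1/K$.

\smallskip
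\emph{Step 3: decomposition into cells.} A \emph{cell} is a set $Q$ of positive measure that is the preimage under $\Phi$ of a cube in a grid of side $\rho$. Let $F_Q(\omega)$ be the Fourier transform of $f\1_Q\nu$ at $\lambda\omega$, and let $B_Q$ be a ball of radius $4\rho$ centered in $Q$. Expand $\mathcal I(f)$ as a sum over pairs of cells. Pairs at distance less than $1/K$ contribute $O(K^{1-\alpha})=O(K^{-4c})$ by~\eqref{eq:I}.

Call any other pair $(Q,Q')$ \emph{good} if there is $(x,y)\in Q\times Q'$ such that $(x,y)$ and $(y,x)$ satisfy Lemma~\ref{lem:tubes}(a) for $\nu$ and, in the thick case, their images satisfy Lemma~\ref{lem:tubes}(b) for $\Phi_*\nu$. Here the tubes have radius $CK\rho$, with $C$ a large constant. The remaining pairs have total measure $O(K^{-2})$, and the kernel is $O(K)$ on them. They contribute $O(1/K)$.

For a good pair let $\Theta(Q,Q')\subset\sph^2$ be the $\vartheta$-neighborhood of the set of directions $\pm(x-y)/|x-y|$, where $x\in Q$ and $y\in Q'$ lie in the support of $\nu$. Insert a cutoff supported in $\Theta(Q,Q')$, smooth at scale $\vartheta$, and equal to $1$ within $\vartheta/2$ of these directions. Since $\lambda\vartheta^2/K\ge\lambda^{\beta/2}$, nonstationary phase gives
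\[
\Big|\lambda\int_{\sph^2}F_Q\overline{F_{Q'}}\Big|\le\lambda\int_{\Theta(Q,Q')}|F_Q||F_{Q'}|+O(\lambda^{-1})\nu(Q)\nu(Q').
\]
Let $\Sigma$ be the union of all the sets $\Theta(Q,Q')$. Let $\mathcal Q(Q,\omega)$ be the set of $Q'$ such that $(Q,Q')$ is good and $\omega\in\Theta(Q,Q')$. Suppose there are numbers $\kappa_Q>0$ with
\begin{equation}\label{eq:kappa}
\lambda\int_\Sigma|F_Q|^2\les\kappa_Q\,\nu(Q),\qquad\sum_{Q'\in\mathcal Q(Q,\omega)}\kappa_{Q'}\les\frac1K .
\end{equation}
Use $2|F_Q||F_{Q'}|\le|F_Q|^2\kappa_{Q'}/\kappa_Q+|F_{Q'}|^2\kappa_Q/\kappa_{Q'}$. The good pairs then contribute $O(K^{-1}\sum_Q\nu(Q))=O(1/K)$. So it remains to establish~\eqref{eq:kappa}.

\smallskip
\emph{Step 4: geometry of $\mathcal Q(Q,\omega)$.} Suppose this set is nonempty. Let $(x,y)$ be a pair of points that witnesses the goodness of one of its members. Because $\vartheta\le h_*\rho$, the image under $\Phi$ of each $Q'\in\mathcal Q(Q,\omega)$ lies within $O(\rho)$ of the line $\Phi(x+\R\omega)$. So there are $O(1/\rho)$ such cells. Since $|x-y|\ge1/K$, they satisfy
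\[
\Phi(Q')\subset\mathcal T_{CK\rho}(\Phi x,\Phi y),\qquad B_{Q'}\subset\mathcal T_{CK\rho}(x,y).
\]
Moreover $|\omega_3|\le2Kh+\vartheta$, so $|\Phi\omega|\les K$. Hence the balls $B_{Q'}$ overlap $O(K)$ times. We conclude that
\begin{equation}\label{eq:sums}
\sum_{Q'}\nu(B_{Q'})\les K^{C_1+2}\rho^{1-c^2},\qquad
\sum_{Q'}\nu(Q')\les K^2(K/r_0)^{C_1}\rho^{1+2c},
\end{equation}
where the second bound is asserted in the thick case only.

\smallskip
\emph{Step 5: the thick case.} Apply~\eqref{eq:I} to $f\1_Q$. Split the integral at $|x-y|=\rho^{1+c}$ and use~\eqref{eq:goodscale} at shorter distances. The first part of~\eqref{eq:kappa} follows with
\[
\kappa_Q=\rho^{-1-c}\nu(Q)+\rho^{2c^2-1}\nu(B_Q).
\]
By~\eqref{eq:sums} the sum in~\eqref{eq:kappa} is $O(K^2(K/r_0)^{C_1}\rho^{c^2})$. This is $O(1/K)$ if $b$ and $b'$ are small enough.

\smallskip
\emph{Step 6: the thin case.} Put $h_1=\lambda^{-1/2+\beta}$. Now $\Sigma$ lies in the band $|\omega_3|\le3Kh_1$. For $z=(z',z_3)$, the decay of the Bessel function $J_0$ gives
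\[
\Big|\lambda\int_{|\omega_3|\le3Kh_1}e^{i\lambda\omega\cdot z}d\omega\Big|\les K\lambda h_1(1+\lambda|z'|)^{-1/2}.
\]
Take $z=x-y$ and integrate over $y\in Q$. Where $|z'|\ge h_1$ we have $|z'|\sim|z|$, and we use~\eqref{eq:goodscale}. Where $|z'|<h_1$ we use $\nu\{y:|z'|\le s\}\les h_1s^{\alpha-1}$ for $s\le h_1$, together with $\alpha<\frac32$. The first part of~\eqref{eq:kappa} follows with
\[
\kappa_Q=K\big(\lambda^\beta\rho^{-1/2}\nu(B_Q)+\lambda^{2\beta-4c}\big).
\]
By~\eqref{eq:sums} and $\lambda^{-2c}\le\rho\le\lambda^{-8\beta}$, the sum in~\eqref{eq:kappa} is at most a constant times
\[
K^{C_1+3}\big(\lambda^\beta\rho^{1/2-c^2}+\lambda^{2\beta-4c}/\rho\big)\les K^{C_1+3}\lambda^{-\beta}.
\]
This is $O(1/K)$ if $b'$ is small enough.
\end{proof}

\section{The Spectral Condition}\label{sec:spectral}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Only necessity remains to be shown. Here $P_+=I$ and $E=\R^3$. Assume~\eqref{eq:disp}. Constants may now depend on $d$, $M$, $[V]_d$, $a$ and the constant in~\eqref{eq:disp}. The results of Section~\ref{sec:sa} did not use~\eqref{eq:S}.

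By scaling and complex conjugation, it suffices to bound $(I+T(1))^{-1}$ in terms of these quantities. The case $\lambda=0$ then follows, because $T(\lambda)\to T(0)$ strongly and $T(0)^*=vT(0)v$.

Let $\lambda^2=1+i\eta$ with $\operatorname{Im}\lambda>0$ and $\eta>0$ small. Put $\mathcal R=J(H-\lambda^2)^{-1}J^*$ and $G=G(\lambda)$. The resolvent identities read $\mathcal R=G-Gv\mathcal R=G-\mathcal RvG$, so $(I+T(\lambda))^{-1}=I-\mathcal Rv$. By the continuity in Lemma~\ref{lem:decay}, it is enough to bound $\mathcal R$ uniformly in $\eta$.

Let $\Pi$ be multiplication by $\1_{r\le L}$. By~\eqref{eq:scales} and Lemma~\ref{lem:decay},
\[
\|(I-\Pi)G(1)\|\les\sum_s\min\big((s/L)^{\gamma/2},\la s\ra^{-\eps}\big).
\]
So we can fix $L$ such that $(I-\Pi)G$ and $G(I-\Pi)$ have norm at most $\frac14$ for small $\eta$. The resolvent identities then give $\|\mathcal R\|\le2\|\Pi\mathcal R\Pi\|+1$.

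To estimate $\Pi\mathcal R\Pi$ we use a dyadic argument of Stein--Tomas type. Write $(H-\lambda^2)^{-1}=i\int_0^\infty e^{it(\lambda^2-H)}dt=\sum_{k\ge0}\Psi_k(H)$, inserting $\chi(t)$ for $k=0$ and $\psi(2^{-k}t)$ for $k\ge1$. Since $b=0$ in~\eqref{eq:form},
\begin{equation}\label{eq:JJ}
\|J\Psi(H)J^*\|\les\sup_{\xi\in\R}\ (1+\xi^2)|\Psi(\xi^2)|
\end{equation}
for every $\Psi$. This bounds the term $k=0$. For $k\ge1$, estimate~\eqref{eq:disp} gives $\|\Psi_k(H)\|_{L^1\to L^\infty}\les2^{-k/2}$. Mollifying the measures $f\mu$ in $H^{-1}$ shows that the same bound holds for $J\Psi_k(H)J^*$ from $L^1(\mu)$ to $L^\infty(\mu)$.

Choose $\kappa>0$ with $(1+\kappa)(2-d)<\frac12$, and let $D=2^{k(1+\kappa)}$. The $n$th derivative of $\Psi_k(\xi^2)$ is $O_n(2^{k(n+1)}\la\xi\ra^{-2})$. We can therefore write $\Psi_k=\Psi_k^\flat+\Psi_k^\sharp$, where the Fourier transform of the even function $\Psi_k^\flat(\xi^2)$ is supported in $[-2D,2D]$ and $|\Psi_k^\sharp(\xi^2)|\les2^{-k}\la\xi\ra^{-2}$.

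The group $\cos(s\sqrt H)$ propagates at unit speed. This follows from the Davies--Gaffney estimate~\cite{CS}, which holds because $H\ge0$ and $V$ is a multiplication operator. So $J\Psi_k^\flat(H)J^*$ couples each cube of side $D$ to only $O(1)$ others. By~\eqref{eq:scales}, each such cube meets $\{r\le L\}$ in measure $O(D^{2-d})$. Using~\eqref{eq:JJ} for $\Psi_k^\sharp$, we obtain
\[
\|\Pi J\Psi_k(H)J^*\Pi\|\les2^{-k/2}D^{2-d}+2^{-k}.
\]
This is summable in $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
A compactly supported $\alpha$-dimensional measure has $[V]_d<\infty$ for $1<d<\min(\alpha,2)$, so $V\in\Kato_d$. Let $T_c$ be the part of $T$ with $|x|\le R$ and $|x-y|\ge1/R$. As $R\to\infty$, the norm of $T-T_c$ on $L^1(\mu)$ tends to zero uniformly in $\lambda$, and hence so does its norm on $L^2(\mu)$. The operator $T_c(\lambda)$ is Hilbert--Schmidt, depends continuously on $\lambda$, and maps $L^2(\mu)$ into $L^1(\mu)$.

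Thus $T(\lambda)$ is compact and norm continuous. Compactness of $T(i)$ shows that the negative spectrum of $H$ is discrete. Lemma~\ref{lem:decay}, together with the smallness of the short-distance part of $T$, gives $\|T(\lambda)\|\to0$ as $\lambda\to\pm\infty$. So~\eqref{eq:S} can fail only if $f+T(\lambda)f=0$ for some real $\lambda$ and some $f\ne0$.

In that case $f=-(I+T-T_c)^{-1}T_cf\in L^1(\mu)$, so $\sigma=fV$ is a finite measure. For $\lambda=0$ the function $\Res(0)\sigma$ is a resonance or an eigenfunction. For $\lambda\ne0$ we argue as in \cite[Lemma~6]{Go12}. The imaginary part of $\int\bar f\,T(\lambda)f\,dV=-\int|f|^2dV$ vanishes, so $\hat\sigma=0$ on the sphere of radius $|\lambda|$. For a finite measure this implies $\Res(\lambda^2)\sigma\in L^2$ (\cite[Proposition~4.1]{GS}, extended to measures in~\cite{Go12}). Hence $\lambda^2$ is an eigenvalue. Both possibilities are excluded by hypothesis, and Theorem~\ref{thm:main} applies.
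\end{proof}

We close with the example promised in the introduction. Let $W$ be any positive multiple of surface measure on $\sph^2$. Zero is neither an eigenvalue nor a resonance, because $W\ge0$. An eigenfunction with positive energy vanishes outside the sphere by Rellich's theorem. It then has zero trace, solves the free equation, and vanishes identically. By the proof above, $W$ satisfies~\eqref{eq:S} with some constant $B_0$.

Given any radii $r_j>0$, let $V=\sum_jV_j$ with $V_j=r_j^{-2}W((\cdot-x_j)/r_j)$, and fix $1<d<2$. Choose the centers one at a time, so far apart that the following hold.
\begin{itemize}
\item At each point, all the $V_j$ except the nearest contribute at most $1$ to the Kato integral.
\item The part of $T(\lambda)$ that couples different spheres has Hilbert--Schmidt norm at most $1/(2B_0)$.
\item If a ball meets the $j$th sphere and an earlier one, then its radius $r$ satisfies $r^{2-d}\ge\iint|x-y|^{-d}$, the integral being taken against $V_1+\dots+V_j$ in both variables.
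\end{itemize}
Then $\|V\|_\Kato+[V]_d<\infty$, and~\eqref{eq:S} holds with $B\le2B_0$. So~\eqref{eq:disp} holds. If the radii accumulate at $0$ and at $\infty$, this potential violates both the local and the distal Kato condition by an amount that can be made as large as we please.

\end{document}
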